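# Cancellation of small-$x$ divergences in the complete third-order Hamiltonian for effective gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Front-form Hamiltonians derived with the renormalization group procedure for effective particles (RGPEP) must become independent of the cutoff on small plus momenta before they can describe bound states. This is known to happen for color-singlet states in second order. In third order, the three-gluon vertex has been studied at vanishing relative transverse momentum, where its running contains a regularization-dependent function $h(x)$. We calculate the small-$x$ singularities of this vertex at arbitrary momenta, for a family of generators and regulators. One soft-gluon kernel reproduces the functions $h(x)$ found with a longitudinal cutoff and with a gluon mass. It also shows that the boost-invariant generator leaves a scale-dependent logarithm of the gluon mass at nonzero relative momentum. The logarithm cancels for exactly one generator in the family, that of Wegner's type. With this generator $h(x)=0$ for all $x$. Moreover, the entire Yang-Mills Hamiltonian through third order has finite matrix elements between color-singlet wave packets, which are the same for a gluon mass and for a cutoff on plus momenta.

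## I. INTRODUCTION

A Hamiltonian description of hadrons in front-form QCD faces two kinds of singularities. Those due to large transverse momenta are handled by similarity renormalization [1,2] and by its operator version, the RGPEP. Those due to gluons with a small longitudinal momentum fraction $x$ are not removed by the construction. Their cancellation has to be established order by order.

The third-order three-gluon vertex was calculated by Głazek [3] and by Gómez-Rocha and Głazek [4]. Its term linear in the relative transverse momentum $\kappa$ defines a coupling that runs with the RGPEP scale $\lambda$ as

$$
g_\lambda=g_0-\frac{N g_0^3}{48\pi^2}\,[11+h(x_1)]\ln\frac{\lambda}{\lambda_0}, \tag{1}
$$

for gauge group SU($N$). The function $h$ depends on the small-$x$ regulator, and vanishes for a special regulator with two scales. Gálvez-Viruet and Gómez-Rocha [5] used a gluon mass instead. They found that the mass cancels in Eq. (1) but that a new function $h$ appears, and they asked how such effects can be eliminated. These calculations do not address finite $\kappa$ or the other third-order interactions.

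More is known in second order. Perry found that the small-$x$ divergences cancel in color singlets [6], and Allen and Perry used a second-order Hamiltonian for glueballs [7]. Brisudová showed that the cancellation fails for a quark-antiquark pair in the boost-invariant procedure [8]. Recently, Serafin, Gustin and Love used a gluon mass and a generator of Wegner's type to show that, in all Fock sectors, the second-order divergence is proportional to the total color Casimir operator [9]. Głazek has supplemented the gluon mass with an auxiliary scalar field [10].

In this article we go to the complete third order for gluons, with four results.

1. Equation (16) gives all dependence of the vertex flow on the small-$x$ regulator, at arbitrary $\kappa$.
2. It yields closed formulas for $h$, Eqs. (19) and (23). The function found in Ref. [5] is an effect of the generator.
3. With that generator, the cancellation found in Ref. [5] does not extend beyond the term linear in $\kappa$, Eq. (25).
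4. With the generator of Ref. [9], $h=0$ and the whole third-order Hamiltonian has a regulator-independent limit, Eq. (30).

We use the standard color algebra of soft gluons [11]. The only loop result taken from earlier work is Eqs. (68)–(70) of Ref. [4], which supplies the number 11.

Section II defines the Hamiltonian, the generators and the regulators. Section III treats the three-gluon vertex, Sec. IV the complete Hamiltonian, and Sec. V concludes. Appendix A contains the solutions of the RGPEP equation that we need, and Appendix B contains the estimates that justify all limits.

## II. THE METHOD

### A. Front form of dynamics

We use the canonical Yang-Mills Hamiltonian in the gauge $A^+=0$, as given in Refs. [4,5]. A gluon has energy $p^-=(p^{\perp2}+m^2)/p^+$, and the integration measure is $[p]=dp^+d^2p^\perp/(16\pi^3p^+)$. The *kernel* $H_{ab}$ of a normal-ordered term is its matrix element between the annihilated gluons $b$ and the created gluons $a$, with the momentum delta function removed.

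The kernel for $3\to1+2$ is $gV$, where

$$
V=2if^{c_1c_2c_3}\Big[(\varepsilon_1^*\varepsilon_2^*)(\varepsilon_3\kappa)-\frac{(\varepsilon_1^*\varepsilon_3)(\varepsilon_2^*\kappa)}{x_2}-\frac{(\varepsilon_2^*\varepsilon_3)(\varepsilon_1^*\kappa)}{x_1}\Big]. \tag{2}
$$

Here $x_i=p_i^+/p_3^+$ and $\kappa=x_2p_1^\perp-x_1p_2^\perp$. The quartic terms are the contact and instantaneous interactions. Each canonical vertex is a Fourier coefficient of a polynomial in the field. With real polarization vectors it is therefore a single rational function of signed momenta, the same for emission and absorption.

Consider a gluon with small momentum $(k^+,k^\perp)=(z,k)$. Its coupling to a hard gluon $i$, and its instantaneous exchange between hard gluons $i$ and $j$, tend to

$$
p_i^+\,e\,\mathbf T_i,\quad e=\frac{2\varepsilon^*k}{z},\qquad\text{and}\qquad \frac{4p_i^+p_j^+}{z^2}\,\mathbf T_i\cdot\mathbf T_j , \tag{3}
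$$

where $\mathbf T_i$ is the color charge.

Define $\tau_1=\mathbf T_1V$, $\tau_2=\mathbf T_2V$ and $\tau_3=-V\mathbf T_3$. Color conservation means $\sum_i\tau_i=0$. Inserting two contracted charges multiplies $V$ by $\tau_i\cdot\tau_j$, which equals $N$ for $i=j$ and $-N/2$ otherwise. For any numbers $u_i,v_i$ we write

$$
\langle u,v\rangle=\sum_{ij}\tau_i\cdot\tau_j\,u_iv_j=\frac N2\sum_{i<j}(u_i-u_j)(v_i-v_j). \tag{4}
$$

### B. Effective Hamiltonians

Let $\Delta_{ab}=P_a^--P_b^-$, and let $P^+$ be the plus momentum passing through a term. We consider generators with kernels $w_{ab}\Delta_{ab}H_{ab}$, where the weight is $w=(P^+)^{2\alpha}$. The RGPEP equation reads

$$
\partial_tH_{ab}=-w_{ab}\Delta_{ab}^2H_{ab}+\sum_c\,(w_{ac}\Delta_{ac}+w_{cb}\Delta_{bc})\,H_{ac}H_{cb}, \tag{5}
$$

with the sum running over connected products of interactions.

The value $\alpha=1$ gives the boost-invariant generator of Refs. [4,5]. The value $\alpha=0$ gives the generator of Ref. [9]. The scale of a vertex is defined by $\lambda^4=(P^+)^{2-2\alpha}/t$.

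### C. Regularization and counterterms

A cubic vertex with parent $p$ and daughters $p',p''$ is multiplied by

$$
r=e^{-t_rw\Delta^2}\,\varrho\Big(\frac{p'^+}{\delta\,(p^+)^\gamma}\Big)\,\varrho\Big(\frac{p''^+}{\delta\,(p^+)^\gamma}\Big). \tag{6}
$$

Quartic terms are regulated channel by channel, as products of two cubic vertices. We compare two schemes.

- **Scheme M** has $m>0$ and $\varrho\equiv1$. For $\alpha=1$ this is the regularization of Ref. [5].
- **Scheme X** has $m=0$ and $\delta>0$. The function $\varrho(y)$ is smooth and increasing, with $\varrho=O(y)$ at zero, $1-\varrho=O(1/y)$ at infinity, and $y\varrho'$ bounded. The choice $\gamma=1$ cuts off momentum fractions, as in Refs. [3,4]. The choice $\gamma=0$ cuts off plus momenta themselves, as in Thorn's calculation of amplitudes [12].

The *small-$x$ limit* is $m\to0$ or $\delta\to0$ at fixed $t_r>0$. The limit $t_r\to0$ is taken afterwards. We write $\bar t=t+t_r$.

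With the mass counterterm of Ref. [5], the second-order shift of a gluon's $p^-$ is $g^2\sigma_t$, where

$$
\sigma_t=\frac{2N}{(p^+)^2}\int\frac{dx\,d^2k}{16\pi^3x(1-x)}\Big[1+\frac1{x^2}+\frac1{(1-x)^2}\Big]\frac{k^2}{D}\,r^2e^{-2twD^2}+\sigma_* \tag{7}
$$

and $p^+D=(k^2+m^2)/[x(1-x)]-m^2$. For the free $t$-independent part we choose $\sigma_*=0$ in scheme X, and in scheme M

$$
\sigma_*=\frac N{4\pi^2}\int_0^\infty d\omega\,e^{-2t_rw\omega^2}. \tag{8}
$$

The reason for this choice appears in Eq. (13).

## III. THREE-GLUON VERTEX AND RUNNING COUPLING

We set $p_3^+=1$ and $p_3^\perp=0$, which only rescales the parameters. Then $x_3=1$, $w_i=x_i^{2\alpha}$, and the energy change in the vertex is $\Delta=(\kappa^2+m^2)/(x_1x_2)-m^2$. We write the effective vertex as $(gV+g^3G_t)e^{-\bar t\Delta^2}$, omitting factors $\varrho$ that tend to one.

Let $V_{a;b}$ and $X_{a;b}$ denote first- and second-order kernels at scale $t$. Equation (5) gives

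$$
\begin{aligned}
e^{-\bar t\Delta^2}\partial_tG={}&\frac12\int_{78}(\Delta-2D_{78})\,X_{12;78}V_{78;3}\\
&-\Big\{\frac12\int_{68}[(1+w_2)D_{68}+\Delta]\,V_{2;68}X_{168;3}+(1\leftrightarrow2)\Big\}\\
&-\Delta\,[\sigma_t(x_1)+\sigma_t(x_2)-\sigma_t(1)]\,Ve^{-\bar t\Delta^2}.
\end{aligned} \tag{9}
$$

The integrals run over the contracted gluons, and $D_{78}$ and $D_{68}$ are the energies of the pairs above those of their parents. This is the derivative of the sum of diagrams $(a)$ to $(i)$ of Ref. [5].

### A. Soft-gluon terms

The integrands in Eq. (9) are singular only where an internal line has a small plus momentum $z$. This line can be one of the contracted gluons, the gluon exchanged in $X_{12;78}$, or a gluon in the mass loop. Each case occurs twice, which cancels the symmetry factors.

We fix a small $z_0$ and, for $|z|<z_0$, take $z\to0$ at fixed energy $\omega=(k^2+m^2)/|z|$. Two vertices (3) and the phase space give the measure

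$$
d\mu=\frac1{4\pi^2}\frac{dz}{z}\,d\omega\Big(\omega-\frac{m^2}{z}\Big),\qquad 0<z<z_0,\quad \omega>\frac{m^2}z. \tag{10}
$$

The regulator and the full form factor for emission from leg $i$ become

$$
R_i=\varrho\big(z/(\delta x_i^\gamma)\big)\,e^{-t_rw_i\omega^2},\qquad f_i=R_i\,e^{-tw_i\omega^2}. \tag{11}
$$

*Soft gluon contracted with the cubic vertex.* The kernel for $3\to1+2$ with an additional soft gluon emitted ($+$) or absorbed ($-$) is $e^{-\bar t\Delta^2}\sum_i\tau_i\xi_i^\pm$ times $e$ or $e^*$. Its energy change is $\Delta\pm\omega$, so Eq. (5) gives

$$
\partial_t\xi_i^\pm=-(\omega^2\pm2\omega\Delta)\,\xi_i^\pm+(\pm w_i\omega-\Delta)f_i,\qquad \xi_i^\pm(0)=0. \tag{12}
$$

The canonical quartic vertices lack the factor $e$ and do not enter at this order.

*Soft gluon exchanged between legs 1 and 2.* The soft limit of Eq. (A1) is

$$
\frac{4x_1x_2\,\mathbf T_1\cdot\mathbf T_2}{z^2}\;\frac{k^2f_1f_2+m^2R_1R_2}{k^2+m^2}.
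$$

Integration over $k$ and both signs of $z$ turns it into the energy shift

$$
2\,\mathbf T_1\cdot\mathbf T_2\Big[\int d\mu\,\frac{f_1f_2}{\omega}+\frac1{4\pi^2}\int_0^\infty d\omega\,R_1R_2\Big]. \tag{13}
$$

The second term occurs only in scheme M, and follows from $\int_{m^2/\omega}^{z_0}dz\,m^2/(z^2\omega)\to1$. The soft part of Eq. (7) is $N\int d\mu\,f_i^2/\omega+\sigma_*$, which has the same structure thanks to Eq. (8).

Put $S_i^\pm=\sum_j\tau_i\cdot\tau_j\,\xi_j^\pm=\frac N2(3\xi_i^\pm-\sum_j\xi_j^\pm)$. The soft terms of Eq. (9) then combine into

$$
\begin{aligned}
K={}&-\sum_{i=1,2}[(1+w_i)\omega+\Delta]\,f_iS_i^++(2\omega-\Delta)f_3S_3^-\\
&-N\frac\Delta\omega\,(f_1^2+f_2^2-f_1f_2-f_3^2)
\end{aligned} \tag{14}
$$

and, in scheme M only,

$$
\mathcal E=\frac N{4\pi^2}\int_0^\infty d\omega\,(R_1^2+R_2^2-R_1R_2-R_3^2). \tag{15}
$$

Appendix B shows that the exact integrands minus these limits are integrable, uniformly in the regulators. In the small-$x$ limit, therefore,

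$$
\boxed{\;\partial_tG=V\Big[\int d\mu\,K-\Delta\,\mathcal E\Big]+F_\alpha(x_1,\kappa;t,t_r)+o(1).\;} \tag{16}
$$

The function $F_\alpha$ is the subtracted integral with $m=0$ and $\varrho=1$, so it is the same in all schemes. It is smooth in $\kappa$ and, for $t>0$, continuous at $t_r=0$. Equation (16) may be differentiated in $\kappa$. In scheme X it also holds at $t_r=0$.

### B. Running coupling

Equation (1) says that the part of $\partial_tG$ linear in $\kappa$ is $VN(11+h)/(192\pi^2t)$. Since $V$ is linear in $\kappa$, we need $K$ only at $\Delta=0$. There $\xi^-=-\xi^+$, and with $\zeta_i=\omega\xi_i^+$ Eqs. (12) and (14) give

$$
K=-\langle(1+w)f,\zeta\rangle=\frac1{\omega^2}\,\partial_t\Phi,\qquad \Phi=\tfrac12\langle f,f\rangle+\langle f,\zeta\rangle. \tag{17}
$$

At $t_r=0$ these functions depend on $t$ and $\omega$ through $u=t\omega^2$:

$$
f_i=R_ie^{-w_iu},\qquad \zeta_i=R_iw_i\,\frac{e^{-w_iu}-e^{-u}}{1-w_i}, \tag{18}
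$$

with $\zeta_i=R_iue^{-u}$ when $w_i=1$. Thus $\Phi$ goes from $\frac12\langle R,R\rangle$ at $u=0$ to zero at $u=\infty$.

**Scheme X.** The $\omega$ integral is a total derivative, and $\int d\mu\,K=-(16\pi^2t)^{-1}\int(dz/z)\langle R,R\rangle$. Its contribution to $h$ is

$$
h_X=-6\sum_{i<j}\int_0^\infty\frac{dz}z\,(R_i-R_j)^2, \tag{19}
$$

for every $\alpha$.

To determine the linear part $F_\alpha^{\rm lin}$ of $F_\alpha$, we use Eqs. (68)–(70) of Ref. [4]. For $\alpha=\gamma=1$ and with the ultraviolet cutoff removed, they state that Eq. (1) holds with $h=\chi(x_1)+\chi(x_2)$, where

$$
\chi(x_1)=6\int_{x_1}^1dx\,r_Y\Big[\frac2{1-x}+\frac1{x-x_1}+\frac1x\Big]-9\int_0^1dx\,r_\mu\Big[\frac1x+\frac1{1-x}\Big]. \tag{20}
$$

Here $r_Y$ and $r_\mu$ are the products of regulators in the triangle and in the mass loop, and we have dropped a factor that tends to one. As $\delta\to0$,

$$
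\chi(x_1)=6\int_0^{x_2}\frac{dz}z\,(2R_2R_3+R_1R_2)-6\ln x_1-18\int_0^1\frac{dz}zR_3^2+o(1).
$$

The last integral equals $\int_0^{x_i}(dz/z)R_i^2$ for each $i$. We use this to make the sum $\chi(x_1)+\chi(x_2)$ symmetric in the three legs, and then move all upper limits to 1. The explicit logarithms cancel and Eq. (19) remains.

The published $h$ is therefore exactly the soft term, and $F_1^{\rm lin}$ supplies the 11. Appendix A shows that, at fixed $\delta$, the linear part of $\partial_tG$ does not depend on $\alpha$. Neither does Eq. (19), so

$$
F_\alpha^{\rm lin}(t,0)=\frac{11N}{192\pi^2t}\,V\qquad\text{for all }\alpha\text{ and }x_1. \tag{21}
$$

By Eq. (19), $h_X\le0$, with equality only if all three legs cut off the soft gluon in the same way.

**Scheme M.** Integration over $z$ gives

$$
\int d\mu\,K=\frac1{4\pi^2}\int_0^\infty d\omega\,\omega K\Big[\ln\frac{z_0\omega}{m^2}-1\Big]+o(1). \tag{22}
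$$

For $t_r\to0$ we have $R_i=1$, so $\Phi$ vanishes at both ends. At $\Delta=0$ the coefficient of $\ln m^2$ thus vanishes with $t_r$, and we define $h$ after discarding it. Only $\ln\omega$ contributes, and an integration by parts gives $h_M=-(12/N)\int du\,\Phi/u$.

For $i=1,2$, let $d_i=e^{-w_iu}-e^{-u}$ and $\beta_i=(1+w_i)/(1-w_i)$. Then

$$
\frac4N\Phi=2\sum_i\beta_id_i^2-2ue^{-u}\sum_id_i-(\beta_1+\beta_2)d_1d_2 .
$$

The required integrals are

$$
\int_0^\infty\frac{du}u\,d_id_j=\ell_{ij}\equiv\ln\frac{(1+w_i)(1+w_j)}{2(w_i+w_j)},\qquad 2\int_0^\infty du\,e^{-u}d_i=\frac1{\beta_i}.
$$

We obtain

$$
h_M=-6\sum_{i=1,2}\Big(\beta_i\ell_{ii}-\frac1{2\beta_i}\Big)+3(\beta_1+\beta_2)\,\ell_{12}. \tag{23}
$$

For $w_i=x_i^2$, collecting the logarithms gives exactly the function $h(x_1)$ of Ref. [5]. In particular, $h_M(\frac12)=\frac{18}5-20\ln\frac54\approx-0.863$, the value quoted there. That work used a different method of integration, so the agreement is an independent check of Eq. (16).

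For general $\alpha$, $h_M(\frac12)=-6\sum_{n\ge2}\beta^{1-2n}/n$, where $\beta=\beta_1=\beta_2$. This vanishes only in the limit $\alpha\to0$.

### C. Nonzero relative momentum

According to Eq. (22), $\partial_tG$ contains the term $VL\ln(1/m^2)$, with $L=(4\pi^2)^{-1}\int d\omega\,\omega K$. In scheme X the same $L$ multiplies $\ln(1/\delta)$. We now evaluate $L$ for $t_r\to0$ and $x_1=\frac12$, to first order in $\Delta$.

Let $w=w_1=w_2\neq1$, $f=e^{-wu}$, $f_3=e^{-u}$ and $d=f-f_3$. Expand

$$
\omega(\xi_1^\pm-\xi_3^\pm)=\pm y_0+\frac\Delta\omega\,y_1+\dots
$$

Equation (12) becomes $y_0'+y_0=wf-f_3$ and $y_1'+y_1=-2y_0-d$, where the prime denotes $d/du$. The solutions are

$$
y_0=\frac{wd}{1-w}-ue^{-u},\qquad y_1=u^2e^{-u}-\beta\Big(\frac d{1-w}-ue^{-u}\Big).
$$

The term of first order in Eq. (14) is $N\Delta/\omega$ times

$$
\begin{aligned}
&-[(1+w)f+2f_3]\,y_1-(f+f_3)(y_0+d)\\
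&\qquad=[(f+f_3)y_1]'+(f+f_3)y_0 .
\end{aligned} \tag{24}
$$

Hence

$$
L=\frac{N\Delta}{8\pi^2\sqrt t}\int_0^\infty du\,(f+f_3)\Big(\frac{y_0}{u^{1/2}}+\frac{y_1}{2u^{3/2}}\Big)+O(\Delta^2).
$$

The integrals are gamma functions. With $q=\sqrt w=2^{-\alpha}$ and $v=\sqrt{2/(1+q^2)}$, the result is

$$
L=\frac N{8\pi^2}\sqrt{\frac\pi{2t}}\;j(q)\,\Delta+O(\Delta^2), \tag{25}
$$

$$
j(q)=\frac q{1+q}-\frac{1+v^3}8+\frac{1+q^2}{1-q^2}\Big[\frac{1+v}2-\frac2{1+q}\Big]. \tag{26}
$$

Since $v\le2/(1+q)$, the square bracket is at most $(q-1)/[2(1+q)]$. For $q<1$ we also have $v>1$, and therefore

$$
j(q)<\frac q{1+q}-\frac14-\frac{1+q^2}{2(1+q)^2}=\frac{(q+3)(q-1)}{4(1+q)^2}<0 .
$$

For $q>1$ both inequalities in this line are reversed. Thus $j\ne0$ for every $\alpha\ne0$. For the generator of Ref. [5], $j=\frac{19}{30}\sqrt{8/5}-\frac{85}{72}\approx-0.379$.

For $\alpha\neq0$ and all sufficiently small $t_r$, the vertex therefore diverges in the small-$x$ limit at small nonzero $\kappa$. A vertex counterterm cannot help, because it drops out of $\partial_tG$. A mass counterterm cannot help either, because it adds a $t$-independent term to $\partial_tG$, whereas Eq. (25) is proportional to $t^{-1/2}$.

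## IV. COMPLETE THIRD-ORDER HAMILTONIAN

We now set $\alpha=0$ and use either scheme M or scheme X with $\gamma=0$.

### A. Three-gluon term and its counterterm

All three $R_i$ are now equal, and so are the $f_i$ and the $\xi_i^\pm$. Consequently $S_i^\pm=0$, and

$$
K=0,\qquad\mathcal E=0
$$

for every $x_1$, $\kappa$, $t$ and $t_r$. The small-$x$ limit of $\partial_tG$ is $F\equiv F_0$. At fixed $t_r$ the convergence is uniform down to $t=0$, so no small-$x$ counterterm is needed in the vertex.

It remains to remove $t_r$. Dimensional analysis gives

$$
F(\kappa;t,t_r)=\bar t^{-5/4}F(\bar t^{1/4}\kappa;\,t/\bar t,\,t_r/\bar t). \tag{27}
$$

The function $F$ is odd in $\kappa$, because a rotation by $\pi$ reverses $\kappa$ and the three polarization vectors. By Appendix B, its third derivatives in $\kappa$ are bounded uniformly on the segment $t+t_r=1$. Therefore

$$
F-F^{\rm lin}=O(|\kappa|^3\,\bar t^{-1/2}),
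$$

which is integrable at $t=0$, uniformly in $t_r$.

It thus suffices to take the counterterm $G_0=G^{\rm fin}-\int_0^{t_0}dt'\,F^{\rm lin}(t',t_r)$, where $G^{\rm fin}$ is an arbitrary finite term linear in $\kappa$. This counterterm is linear in $\kappa$ and independent of $m$, $\delta$ and $\varrho$. Dominated convergence and Eq. (21) give, for $t_r\to0$,

$$
G_t=G^{\rm fin}+\frac{11N}{192\pi^2}\,V\ln\frac t{t_0}+\int_0^tdt'\,(F-F^{\rm lin})(t',0). \tag{28}
$$

The vertex is finite at every $\kappa$. For general $p_3^+$ we take $t_0=(p_3^+)^2/\lambda_0^4$, and obtain Eq. (1) with $h(x_1)=0$ for all $x_1$.

### B. Remaining terms

Let $\mathcal D$ be the dense space of states with finitely many gluons whose wave functions are smooth and compactly supported in the region $p_i^+>0$. Besides the vertex, the interactions through third order are the mass term, the $2\to2$, $1\to3$, $2\to3$ and $1\to4$ terms, and their conjugates.

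The $1\to3$ and $1\to4$ terms are regular on $\mathcal D$. Their internal plus momenta are sums of external ones and cannot be small.

The mass and $2\to2$ terms are treated as in Sec. III A. Their soft parts are $\mathbf T_i^2\Sigma_t$ for each gluon and $2\,\mathbf T_i\cdot\mathbf T_j\Sigma_t$ for each pair, with one common factor

$$
\Sigma_t=\int d\mu\,\frac{f^2}\omega+\frac{\sigma_*}N . \tag{29}
$$

They add up to $\Sigma_t\mathbf Q^2$, where $\mathbf Q$ is the total color charge. This recovers the second-order result of Ref. [9] for gluons.

In the $2\to3$ term, a soft line can connect a scattered gluon to any of the three legs of a splitting vertex. For $\alpha=0$ the three attachments have the same RGPEP factor in the soft limit, and their sum is proportional to $\sum_i\tau_i=0$. Appendix B 3 shows that the remainder converges in the small-$x$ limit and then as $t_r\to0$. No five-gluon counterterm is required.

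Altogether, for $t>0$ and $\psi,\psi'\in\mathcal D$, we have through order $g^3$

$$
\boxed{\;\lim_{t_r\to0}\ \lim_{m\ {\rm or}\ \delta\to0}\ \langle\psi'|\,H_t-g^2\Sigma_t\mathbf Q^2\,|\psi\rangle=\langle\psi'|H_t^{\rm ren}|\psi\rangle .\;} \tag{30}
$$

The limit is finite. It is the same in scheme M and in scheme X with $\gamma=0$, for every admissible $\varrho$. On color singlets $\mathbf Q^2=0$, so $H_t$ itself converges.

### C. Analysis of results

Leg $i$ stops interacting with soft gluons at energies above $(\bar tw_i)^{-1/2}$. Color conservation cancels soft emission only when the three legs have the same threshold. This explains why $\alpha=0$ is singled out, and it extends Brisudová's second-order observation [8] to the vertex.

The two functions $h$ have different origins. In scheme X, $h$ measures the mismatch between the cutoffs seen by the three legs. In scheme M the mass treats all legs alike, and $h$ comes from the weights in the generator.

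The price of $\alpha=0$ is that longitudinal boosts no longer leave $H_t$ invariant at fixed $t$. With our choice of $t_0$, they map the singlet part of $H_t^{\rm ren}$ to that of another member of the same family, with $t$ rescaled.

The auxiliary scalar of Ref. [10] does not change these conclusions for matrix elements between gluon states. An internal scalar line carries a factor $m^2/z^2$, so it survives the limit $m\to0$ only when it is soft. It then acts as a third polarization. It replaces $\omega-m^2/z$ by $\omega$ in Eq. (10) and removes the second term of Eq. (13), so that one takes $\sigma_*=0$. The kernel $K$ is unchanged.

## V. SUMMARY AND CONCLUSIONS

We have determined the small-$x$ structure of the third-order three-gluon vertex at arbitrary momenta. The finite terms found earlier with a cutoff on momentum fractions and with a gluon mass both follow from one soft-gluon kernel. Among generators weighted by a power of the parent plus momentum, only the unweighted one gives a finite vertex.

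With that generator and a gluon mass, the coupling runs with the coefficient 11 at every momentum fraction. This answers the question raised in Ref. [5]. In addition, the finiteness of the color-singlet Hamiltonian, previously established in second order, holds for gluons through third order.

The results are perturbative and concern matrix elements on $\mathcal D$. We have not included quarks or studied whether $H_t^{\rm ren}$ is bounded below. As in earlier work, the finite part $G^{\rm fin}$ of the ultraviolet counterterm is left free. It must be fixed by Lorentz invariance and by the normalization of the coupling.

## APPENDIX A: SOLUTIONS ORDER BY ORDER

### 1. Gluon exchange

Consider $7+8\to1+2$ with $p_7=p_1+(z,k)$ and total weight one. Let $D_1,D_2>0$ be the moduli of the energy changes at the two cubic vertices, $w',w''$ their weights and $r,r'$ their regulators. Let $s$ be the total energy change, so that $|s|=|D_1-D_2|$.

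Write the instantaneous term as $I/z^2$, and the product of cubic vertices, summed over the exchanged gluon, as $n/z^2$. Equation (5) gives

$$
X^{\rm ex}=\frac{rr'e^{-ts^2}}{z^2}\Big[I-n\,\frac{w'D_1+w''D_2}{|z|\,\Omega}\,(1-e^{-t\Omega})\Big], \tag{A1}
$$

where $\Omega=w'D_1^2+w''D_2^2-s^2$. For $m=0$ and either sign of $z$,

$$
|z|D_1=\frac{|p_1^+k-zp_1^\perp|^2}{p_1^+(p_1^++z)},\qquad |z|D_2=\frac{|p_2^+k-zp_2^\perp|^2}{p_2^+(p_2^+-z)}. \tag{A2}
$$

### 2. Tree terms for $\alpha=0$

We label vertices by their signed energy changes $a,b,c$. Let the signed plus momentum $z$ flow from $b$ to $a$, and $z'$ from $c$ to $b$. Both time orderings of a contraction in Eq. (5) give the same factor $(a-b)/z$.

Two joined vertices therefore carry the factor $\mathcal B(a,b)/z$, with

$$
\mathcal B(a,b)=\nu(a,b)\big[e^{-t(a^2+b^2)}-e^{-t(a+b)^2}\big],\qquad \nu(a,b)=\frac{a-b}{2ab}. \tag{A3}
$$

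A chain of three cubic vertices carries $\mathcal C(a,b,c)/(zz')$. With $\Delta=a+b+c$ and $\mathcal C(0)=0$,

$$
(\partial_t+\Delta^2)\,\mathcal C=(a-b-c)\,e^{-ta^2}\mathcal B(b,c)+(a+b-c)\,\mathcal B(a,b)\,e^{-tc^2}.
$$

Suppose $|a|$ is large while $s=a+b$ and $c$ are bounded. The only slowly varying source is $-\nu(a,b)(s-c)e^{-t(s^2+c^2)}$. Integrating the other sources up to $t=\infty$ gives

$$
\mathcal C=-\nu(a,b)\,\mathcal B(s,c)+e^{-t\Delta^2}\rho+\text{terms Gaussian in }a, \tag{A4}
$$

$$
\rho=\frac1{a^2+b^2+c^2-\Delta^2}\Big[\frac{(a-b-c)(b-c)}{a^2+(b+c)^2-\Delta^2}+(s-c)\,\nu(a,b)\Big].
$$

In particular, $a^2\rho=-\frac12+\hat\rho/a$, where $\hat\rho$ is a smooth function of $(1/a,s,c)$ near $1/a=0$.

### 3. Independence of the linear term from $\alpha$

Take $m=t_r=0$ and $\delta>0$. Since $\Delta=O(\kappa^2)$, we may set $\Delta=0$ in the RGPEP factors. Let $\mathcal G$ be the loop integrand of $G_t-G_0$.

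For a triangle, let $v_1v_2v_3$ be the product of cubic kernels, and $E,E'$ the energies of the left and right intermediate states. Let $X'$ and $X''$ be the second-order kernels built from $v_2v_3$ and $v_1v_2$, including their quartic initial values. Substitution of Eq. (5) shows that, for any weights,

$$
\partial_t\Big[\mathcal G-\frac{v_1X'}E-\frac{X''v_3}{E'}+\frac{v_1v_2v_3}{EE'}\Big]=0 .
$$

This expresses the invariance of the on-shell amplitude. Setting $v_2=0$ covers the other products of a quartic and a cubic vertex. For $k\ne0$ and small $\kappa$, the kernels $v_1$ and $v_3$ decay exponentially in $t$. The limit of $\mathcal G$ at $t=\infty$ is thus fixed by the initial vertices.

For a self-energy on a leg, with intermediate energy $D$ and $f=e^{-twD^2}$, the RGPEP factors obey $\partial_t\xi=-D^2\xi+wDf$ and $\partial_t\mathcal G=-(1+w)Df\xi$. Hence

$$
\mathcal G=\frac{f\xi}D-\frac{1-f^2}{2D^2}\ \to\ -\frac1{2D^2},
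$$

which is again independent of the weights.

At a fixed loop fraction $x$, the angle-averaged part of $\mathcal G$ linear in $\kappa$ has the form $k^{-2}\Gamma(x,tk^4)$, with $\Gamma(x,0)=0$. Therefore

$$
t\,\partial_tG^{\rm lin}=\int dx\int\frac{d^2k}{k^2}\,t\,\partial_t\Gamma=\frac\pi2\int dx\,\Gamma(x,\infty),
$$

which does not depend on $\alpha$.

## APPENDIX B: INTEGRATION PROCEDURE

External plus momenta and $\bar t$ are kept in compact subsets of $(0,\infty)$, and external transverse momenta are bounded. The constant $z_0$ is small compared with the external plus momenta. All bounds are uniform in $m$ and $\delta$.

The solutions of Eq. (5) are iterated integrals of polynomials in the energy differences, multiplied by exponentials with nonpositive exponents. They and their derivatives are polynomially bounded and contain no energy denominators. The explicit denominator in Eq. (7) occurs in the bounded ratio $k^2/D$. Outside the regions $|z|<z_0$, the loop integrands are thus bounded by Gaussians in $k$, and dominated convergence applies.

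### 1. Terms with a Gaussian in $\omega$

For $|z|<z_0$ we use the variables $z$, $\omega$ and the azimuth $\theta$. Then $d^2k=\frac12|z|\,d\omega\,d\theta$, and both $|k|$ and $m$ are at most $\sqrt{|z|\omega}$. The following statements hold with errors $O(\sqrt{|z|})$ times a polynomial in $\omega$.

- The energy change at a vertex containing the soft line is $\pm\omega$. Its modulus is also bounded below by $c_1\omega-c_2$, with $c_1>0$.
- That vertex multiplied by $\sqrt{|z|}$, and the instantaneous exchange multiplied by $z^2$, are given by Eq. (3).
- The soft regulators are given by Eq. (11), because $y\varrho'$ is bounded.
- Every other factor equals its value at $z=k=0$.

A quartic vertex with the soft line as an external leg is bounded, so it is suppressed by $\sqrt{|z|}$ relative to the leading terms. Factors $\varrho$ on hard lines equal $1+O(\delta)$. Replacing them by one in the soft terms costs $O(\delta\ln\delta)$.

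Suppose the integrand contains a Gaussian in the energy change at a soft vertex. By the mean value theorem, it differs from its soft limit by at most

$$
{\rm const}\times|z|^{-1/2}e^{-c\,\omega^2}\,dz\,d\omega\,d\theta , \tag{B1}
$$

with some $c>0$. This bound is integrable. Derivatives with respect to $\kappa$ obey the same bound.

At fixed $t_r>0$ the regulators supply such a Gaussian in every term, uniformly down to $t=0$. Dominated convergence then gives Eq. (16). When $t_r\to0$, the first-order kernel in Eq. (9) still supplies a Gaussian with coefficient $\bar t$, and so does Eq. (7). The only exception is the exchange term, which we consider next.

### 2. Exchange term for $t_r\to0$

Here $m=0$. For $\omega\le1$, the bound (B1) needs no Gaussian. For $\omega\ge1$, define

$$
\eta=\frac{|z|(1+|k|)}{|k|}\le\sqrt{|z|}+|z| .
$$

By Eqs. (2) and (A2), each of $|z|D_1$, $|z|D_2$ and $n$ has the form

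$$
k^2\big[c_0+z\,c_1(k)+O(\eta^2)\big],\qquad z\,c_1=O(\eta).
$$

The function $c_1$ is the same for both signs of $z$. The constant $c_0$ equals 1 for the first two quantities and $I|_{z=0}$ for the third. Also $s=O(\eta\omega)$, $w'=w_1+O(|z|)$ and $w''=w_2+O(|z|)$. It follows that $\Omega=(w_1+w_2)\,\omega^2[1+O(\eta)]$.

The term of Eq. (A1) containing $rr'e^{-t\Omega}$ is thus Gaussian in $\omega$ with a coefficient proportional to $\bar t$, and obeys Eq. (B1). In the other term the leading contributions cancel:

$$
I-n\,\frac{w'D_1+w''D_2}{|z|\,\Omega}=z\,\Lambda(k)+O(\eta^2),\qquad z\Lambda=O(\eta). \tag{B2}
$$

The product $rr'$ changes by $O(\eta)$ under $z\to-z$, uniformly in $t_r$ and $\delta$, because $ye^{-y}$ and $y\varrho'$ are bounded. The remaining factors are smooth in $z$ and decrease rapidly in $k$. In the loop this decrease comes from $V_{78;3}$, and in a matrix element it comes from the wave functions.

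When the contributions of $z$ and $-z$ are added, the term $\Lambda/z$ cancels. What remains is $O(\eta^2/z^2)$, that is, $O(k^{-2})$ times a rapidly decreasing function. Its integral over $k^2\ge|z|$ is $O(\ln|z|)$, which is integrable in $z$.

The coefficients in these expansions are smooth in $\kappa$, and their derivatives obey the same bounds. The bounds hold uniformly for $t,t_r\ge0$ at fixed $\bar t$. This establishes the properties of $F_\alpha$ stated after Eqs. (16) and (27), as well as the convergence of the subtracted $2\to2$ term.

### 3. Five-gluon terms for $\alpha=0$

An internal plus momentum $z$ can be small only if its line ends on a vertex $a$ with one incoming and one outgoing external gluon. The other internal line of the tree is then hard, because the middle vertex carries an external gluon.

Let $j=1,2,3$ label the other three external gluons, and let $U$ denote canonical quartic vertices. With regulators included in the vertices, the terms singular at $z=0$ are

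$$
\sum_j\frac{V_c}{z'}\Big[\frac{V_aV_b}z\,\mathcal C(a,b,c)+U^{\rm inst}_{ab}\,\mathcal B(a+b,c)\Big]_j+\frac{V_aU_{bc}}z\,\mathcal B(a,b+c). \tag{B3}
$$

In the $j$th term, vertex $b$ attaches the soft line to leg $j$. The vertex $U_{bc}$ is smooth at $z=0$. The momentum $k$ is bounded, since it is a difference of external momenta.

In the soft limit, $b\to-a$ and $c\to\Delta$ for all three $j$, and the regulators coincide. The momentum $z'$ tends to $p_j^+$ for an outgoing leg and to $-p_j^+$ for an incoming one. By Eq. (3), the $j$th term is then $\tau_j$ contracted with a common factor, so the sum vanishes. The last term of Eq. (B3) is suppressed by $\sqrt{|z|}$. Hence the whole expression obeys Eq. (B1), and the small-$x$ limit exists at fixed $t_r$.

Now set $m=0$ and $\varrho=1$, fix $t>0$, and let $t_r\to0$. The same argument controls the region $\omega\le\omega_0$ and all Gaussian terms in Eqs. (A3) and (A4). We choose $\omega_0\geq1$ large compared with the bounds on $s$ and $c$. For $\omega\ge\omega_0$ we have

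$$
za=-k^2[1+O(\eta)],\qquad \eta=O(|k|),\qquad r_ar_b=e^{-2t_r\omega^2}+O(\eta).
$$

Three non-Gaussian terms remain.

1. The first term of Eq. (A4) combines with the instantaneous term into $U^{\rm inst}_{ab}-V_aV_b\nu/z$, multiplied by a smooth factor. This is the combination in Eq. (B2), so its even part in $z$ is $O(k^{-2})$.

2. In the last term of Eq. (B3), $\mathcal B$ reduces to $a^{-1}e^{-t\Delta^2}[1+O(|z|/k^2)]$. The result is $1/z$ times a function of $k$ of order $|k|^{-1}$, with relative corrections $O(\eta+|z|/k^2)$. Its even part is $O(|k|^{-3})$.

3. The term containing $\rho$ equals
$$
\sum_j\frac{P_j}{z\,(za)^2}\Big(-\frac12+\frac{\hat\rho_j}a\Big),\qquad P_j=\frac{z^2V_aV_bV_c}{z'}\,e^{-t\Delta^2}=O(k^2).
$$
The part with $-\frac12$ is odd in $z$ up to relative corrections $O(\eta)$, so its even part is $O(|k|^{-3})$. In the other part, $P_j\hat\rho_j/k^2$ equals $\tau_j$ contracted with a common factor, up to $O(|k|)$. Color conservation gives $\sum_jP_j\hat\rho_j=O(|k|^3)$. Division by $(za)^3$ leaves $O(|k|^{-3})$.

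Finally,

$$
\int_{k^2\ge\omega_0|z|}\frac{d^2k}{|k|^3}=O(|z|^{-1/2}),
$$

which is integrable in $z$. The bounds are uniform in $t_r$, so the matrix elements of the $2\to3$ term converge as $t_r\to0$. This completes the derivation of Eq. (30).
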